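\documentclass[a4paper]{amsart}
\title[Real complete intersections in separated variables]{Sharp bounds for the Betti numbers of real complete intersections in separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{abstract}
Let $X$ be a real algebraic variety of dimension $n$. We study the complete intersections $Z$ obtained by adjoining to $X$ a root of each of $s$ monic polynomials of degree $m$. We prove that, for fixed $m$, all of them satisfy $b_i(Z(\R))\leq (1+O(s^{-\delta}))\,h^{i,n-i}(Z)$ for every $i$, where $\delta>0$. Thus the inequality between Betti and Hodge numbers suggested by Viro, which is known to fail for $s=1$, becomes asymptotically true in large codimension. In particular, the number of real components is asymptotically at most $2^{-n}$ times the Smith--Thom bound, whereas the classical restrictions never give a factor smaller than $1/4$. We show that these bounds are sharp as $m$ grows, on every $X$ with a real point. The proof combines Morse theory, random sampling and a theorem of Sharir and Zahl in incidence geometry.
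\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the size of the individual Betti numbers of a real algebraic variety. Throughout, $X$ is a smooth, projective, geometrically irreducible variety over $\R$, of dimension $n\geq 2$, with $X(\R)\neq\emptyset$, and $D$ is a real very ample divisor on $X$. We write $b_i$ for the Betti numbers with coefficients in $\Z/2$ and $b$ for their sum.

\subsection{Betti numbers and Hodge numbers}
Every smooth real projective variety $Z$ satisfies the Smith--Thom inequality $b(Z(\R))\leq b(Z(\C))$. Ancona \cite{ancona} proved that $X$ contains hypersurfaces and complete intersections of large degree for which each $b_i(Z(\R))$ is a positive proportion of $b(Z(\C))$. For hypersurfaces he encoded the best proportions in numbers $v_i(D)$, and he asked what these numbers are and how they are related.

For curves, this is the problem solved by Harnack \cite{harnack}. In higher dimension, the natural guess is
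\begin{equation}\label{viro}
b_i(Z(\R))\leq \sum_p h^{p,i}(Z).
\end{equation}
For $i=1$ and simply connected surfaces, this was conjectured by Viro \cite{viro}. Asymptotic equality holds for the hypersurfaces of Itenberg and Viro \cite{itenbergviro}. The inequality holds for varieties close to a smooth tropical limit, by the work of Renaudineau and Shaw \cite{rs}, see also \cite{blr}. But it is false in general \cite{itenberg}, even asymptotically \cite{bihan,brugalle,arnal}. For instance, a surface of degree $m$ in $\P^3$ has $h^{2,0}\sim m^3/6$, and it can have $(\frac38-o(1))m^3$ real components \cite{brugalle}.

The restrictions that apply to all the real members of a family are much weaker than \eqref{viro}. The Smith--Thom inequality and Poincar\'e duality give $b_0(Z(\R))\leq\frac12 b(Z(\C))$. In even dimension $n$, the Petrovsky--Kharlamov inequality \cite{kharlamov} improves this to $\frac14\big(b(Z(\C))+h^{n/2,n/2}(Z)\big)$. Here we obtain a restriction of a different nature, for a class of complete intersections of large codimension, and we show that it is sharp.

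\subsection{Complete intersections in separated variables}
Set $L=\mathcal{O}(D)$ and let $m\geq 2$ and $s\geq 1$ be integers.

\begin{defn}\label{defsep}
A \emph{separated complete intersection of type $(m,s)$} over $X$ is a subvariety $Z$ of the total space of $L^{\oplus s}$ which is cut out transversally by $s$ equations
\[
p_j(x,y_j):=y_j^m+a_{j,1}(x)\,y_j^{m-1}+\dots+a_{j,m}(x)=0,\qquad j=1,\dots,s,
\]
where $y_1,\dots,y_s$ are the fibre coordinates and $a_{j,l}$ is a real section of $L^{l}$.
\end{defn}

Such a $Z$ is a smooth real projective variety of dimension $n$. It is the fibre product of $s$ ramified coverings of $X$ of degree $m$. When $X=\P^n$ and $D$ is a hyperplane, $Z$ is a complete intersection of $s$ hypersurfaces of degree $m$ in $\P^{n+s}$, each equation involving just one of the last $s$ variables. Up to a change of coordinates, this class contains all smooth real hypersurfaces of $\P^{n+1}$ and all smooth real intersections of diagonal hypersurfaces of degree $m$. For $s=1$ it thus contains counterexamples to \eqref{viro}.

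For $s\geq n$, put
\[
\beta(m,s)=\binom{s}{n}m^s(m-1)^nD^n .
\]
When $m$ is fixed and $s\to\infty$, we have $b(Z(\C))\sim\beta(m,s)$, and both $h^{i,n-i}(Z)$ and the right-hand side of \eqref{viro} are equivalent to $\binom ni2^{-n}\beta(m,s)$, see Lemma \ref{complex}. Our main result says that \eqref{viro} holds asymptotically, with no assumption on the position of $Z$ in its family.

\begin{thm}\label{main}
There exist $\delta=\delta(n)>0$ and $C=C(X,D,m)$ such that, for every $s\geq n$, every separated complete intersection $Z$ of type $(m,s)$ over $X$ and every $i\in\{0,\dots,n\}$,
\[
b_i(Z(\R))\leq\left(\binom ni2^{-n}+Cs^{-\delta}\right)\beta(m,s).
\]
\end{thm}

For surfaces, this replaces the classical proportions $\frac38$ for $b_0$ and $\frac34$ for $b_1$ by $\frac14$ and $\frac12$. In dimension $n$, the gain on $b_0$ is exponential in $n$.

The idea of the proof is the following. Almost all the critical points of a function pulled back from $X(\R)$ to $Z(\R)$ lie over points where $n$ branch loci meet. Such a point matters only if nearly all the other coverings have all their sheets real over it. We show that almost all the points that matter come in groups of $2^n$, arranged as the vertices of a cube, and that a cube has exactly $\binom ni$ vertices of Morse index $i$. The obstruction to the existence of these cubes is the presence of digons between branch loci, and digons are rare by a theorem of Sharir and Zahl \cite{sz}.

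\subsection{Existence of complete intersections with many tori}
As in \cite{ancona}, let $\mathcal{N}_\Sigma(S)$ be the number of components of a manifold $S$ which are diffeomorphic to $\Sigma$. The bounds of Theorem \ref{main} are approached simultaneously, by tori.

\begin{thm}\label{tori}
For every $\varepsilon>0$ there exists $m_0$ such that, for all $m\geq m_0$ and $s\geq n$, there is a separated complete intersection $Z$ of type $(m,s)$ over $X$ with
\[
\mathcal{N}_{(S^1)^n}(Z(\R))\geq(1-\varepsilon)\,2^{-n}\beta(m,s).
\]
\end{thm}

Since $b_i((S^1)^n)=\binom ni$, the two theorems determine the analogues of all the numbers $v_i(D)$ in our setting.

\begin{cor}\label{limit}
Let $B_i(m,s)$ be the maximum of $b_i(Z(\R))$ over the separated complete intersections of type $(m,s)$ over $X$. Then
\[
\lim_{m\to\infty}\liminf_{s\to\infty}\frac{B_i(m,s)}{\binom sn m^{n+s}}
=\lim_{m\to\infty}\limsup_{s\to\infty}\frac{B_i(m,s)}{\binom sn m^{n+s}}
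=\binom ni\frac{D^n}{2^n}.
\]
\end{cor}

In this limit, no manifold can therefore be prescribed as a component more often than the torus. This includes the sphere, although the Smith--Thom inequality leaves room for $2^{n-1}$ times as many spheres as tori.

\subsection{Rigidity of almost maximal complete intersections}
Asymptotically maximal hypersurfaces can distribute their homology among the degrees in many ways \cite{bihan,arnal}. In our setting this freedom disappears.

\begin{cor}\label{rigid}
There exists $C'=C'(X,D,m)$ such that, if $Z$ is of type $(m,s)$ with $s\geq n$ and $b(Z(\R))\geq(1-\eta)\,b(Z(\C))$, then
\[
\sum_{i=0}^n\big|b_i(Z(\R))-h^{i,n-i}(Z)\big|\leq(\eta+C's^{-\delta})\,b(Z(\C)).
\]
\end{cor}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{complex}, the positive part of each difference $b_i(Z(\R))-h^{i,n-i}(Z)$ is $O(s^{-\delta})\,b(Z(\C))$. The sum of these differences is at least $-\eta\, b(Z(\C))$.
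\end{proof}

Our results have two limitations. We do not treat general complete intersections. Also, we let the codimension grow before the degree, so we do not determine the numbers $v_i(D)$ of \cite{ancona} themselves.

\subsection{Organization of the paper}
Section \ref{secmain} reduces Theorem \ref{main} to a statement on the arrangement of the branch loci, Proposition \ref{cubes}, which is proved in Section \ref{secprop}. Section \ref{sectori} contains the proof of Theorem \ref{tori}. In Section \ref{seccomments} we discuss open questions and the origin of the tools.

\section{Arrangements of discriminants and proof of the main result}\label{secmain}
In this section and the next one, the constants in $O(\cdot)$ depend only on $X$, $D$ and $m$. We write $\pi:Z\to X$ for the projection, which is finite of degree $m^s$, and we set $M=X(\R)$.

\subsection{The complex locus}
\begin{lemma}\label{complex}
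We have $b(Z(\C))=\beta(m,s)+O(m^ss^{n-1})$ and
\[
h^{i,n-i}(Z)=\binom ni2^{-n}\beta(m,s)+O(m^ss^{n-1}).
\]
The other Hodge numbers are $O(m^ss^{n-1})$.
\end{lemma}
\begin{proof}
The total Chern class of $Z$ is the pull-back of $c(X)(1+D)^s(1+mD)^{-s}$. Its part of degree $l$ is a polynomial in $s$ with leading term $((1-m)sD)^l/l!$. Hence $\chi(Z(\C))=(-1)^n\beta(m,s)+O(m^ss^{n-1})$.

For a general $X'\in|D|$, the variety $\pi^{-1}(X')$ is a smooth ample divisor of $Z$, given over $X'$ by equations of the same kind. By induction on the dimension, starting from finite sets, its total Betti number is $O(m^ss^{n-1})$. By the Lefschetz hyperplane theorem and Poincar\'e duality, $b_l(Z(\C))=O(m^ss^{n-1})$ for $l\neq n$. This gives the first and the last assertion.

To leading order, the Chern classes of $Z$ satisfy $c_l=c_1^l/l!$, as do those of a product of $n$ curves. For such a product, $\chi(\Omega^i)=(-1)^i\binom ni2^{-n}c_n$. By the Hirzebruch--Riemann--Roch theorem, the same formula holds for $Z$ up to $O(m^ss^{n-1})$.
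\end{proof}

\subsection{The arrangement of the discriminants}\label{secarr}
The space of monic polynomials of degree $m$ is stratified by the multiplicities of the roots. A stratum whose elements have $m-c$ distinct roots has codimension $c$. This induces a stratification of the vector bundle $E=L\oplus\dots\oplus L^m$, of which each $p_j$ is a section. We say that $(p_1,\dots,p_s)$ is \emph{generic} if, as a section of $E^{\oplus s}$ over $X(\C)$, it is transverse to all the products of strata. Every subfamily of a generic family is generic.

Since $E$ is globally generated, generic families are dense among real families. A small perturbation does not change the diffeomorphism type of $Z(\R)$. We may therefore assume that our family is generic.

For $x\in M$, let $2r_j(x)$ be the number of non-real roots of $p_j(x,\cdot)$, counted with multiplicities. The sets $\{r_j\geq l\}$ are open. Let $\Delta_j\subset M$ be the set where $p_j(x,\cdot)$ has a multiple root. Let $\Delta_j^\circ$ be the subset where it has exactly $m-1$ distinct roots, so that there is a single double root, which is real. Then $\Delta_j^\circ$ is a smooth hypersurface of $M$. It is the disjoint union of the relatively open and closed subsets
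\[
\Delta_j^l=\{x\in\Delta_j^\circ:\ r_j(x)=l-1\},\qquad 1\leq l\leq m/2.
\]
Near a point of $\Delta_j^l$ and near the double root, the Weierstrass preparation theorem puts the equation $p_j=0$ in the form
\begin{equation}\label{fold}
w_j^2=t_j(x),
\end{equation}
where $t_j$ is a local equation of $\Delta_j^\circ$. We have $r_j=l$ on the side $t_j<0$ and $r_j=l-1$ on the side $t_j\geq0$.

For $J\subset\{1,\dots,s\}$, set $M_J=\bigcap_{j\in J}\Delta_j^\circ$, with $M_\emptyset=M$. By genericity, this is a transverse intersection, of dimension $n-|J|$ and in general not compact. Its complement in $\bigcap_{j\in J}\Delta_j$ has dimension less than $n-|J|$, and no point lies on $n+1$ of the sets $\Delta_j$.

\begin{defn}
A \emph{vertex} is a point $v$ of some $M_I$ with $|I|=n$. The set $I$ is determined by $v$, and its elements are the \emph{colours} of $v$. The \emph{depth} $\dep(v)$ is the number of indices $c\notin I$ such that $r_c(v)>0$.
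\end{defn}

The discriminant of $p_j$ is a section of $L^{m(m-1)}$. By B\'ezout's theorem, the number of vertices is at most
\begin{equation}\label{bezout}
\binom sn\big(m(m-1)\big)^nD^n=m^{n-s}\beta(m,s).
\end{equation}

Fix an algebraic embedding of $M$ in a Euclidean space. Below, $\ell$ is the restriction to $M$ of a linear form. By Hardt's triviality theorem \cite[Theorem 9.3.2]{bcr}, a semi-algebraic family contains finitely many homeomorphism types. We will use this for sets defined by a given formula from $\ell$ and a bounded number of the $p_j$. Such a set has $O(1)$ components, $O(1)$ ends when it is a manifold, and Euler characteristic $O(1)$. In particular it has $O(1)$ points when it is finite.

\subsection{A Morse function}
At a vertex $v$ with set of colours $I$, the functions $t_j$, $j\in I$, are local coordinates. We let $\ind(v)$ be the number of $j\in I$ with $\partial\ell/\partial t_j<0$ at $v$. Set $\theta=1-2/m$, with the convention $0^0=1$.

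\begin{lemma}\label{morse}
A general $\ell$ has finitely many critical points on each $M_J$, and
\[
b_i(Z(\R))\leq m^{s-n}\sum_{\ind(v)=i}\theta^{\dep(v)}+O(m^ss^{n-1}).
\]
\end{lemma}
\begin{proof}
A general $\ell$ is a Morse function on every $M_J$, and its critical set there is discrete and semi-algebraic, hence finite. Moreover, the map $(x,\ell)\mapsto d_x\ell\in T^*M$ is a submersion. So, for general $\ell$, the graph of $d\ell$ avoids any given semi-algebraic subset of $T^*M$ of dimension less than $n$.

Let $z=(x,y_1,\dots,y_s)\in Z(\R)$ and let $J$ be the set of indices $j$ such that $y_j$ is a multiple root of $p_j(x,\cdot)$. Then $z$ is critical for $\ell\circ\pi$ if and only if
\[
d_x\ell=\sum_{j\in J}\lambda_j\,\partial_xp_j(x,y_j)
\]
for some real numbers $\lambda_j$. The covectors of this form for which $x\notin M_J$, or for which some $\lambda_j$ vanishes, form a set of dimension less than $n$. For general $\ell$, a critical point $z$ thus lies over a critical point $x$ of $\ell|_{M_J}$ at which $\partial\ell/\partial t_j\neq0$ for all $j\in J$. By \eqref{fold}, in suitable local coordinates $\ell\circ\pi$ reads $\ell((w_j^2)_{j\in J},t')$, where $t'$ are coordinates on $M_J$. Hence $z$ is nondegenerate, and it has index $\ind(x)$ if $|J|=n$.

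There are $O(s^{n-1})$ pairs $(J,x)$ with $|J|<n$, and each gives at most $m^s$ critical points. A vertex $v$ with set of colours $I$ gives
\[
\prod_{c\notin I}(m-2r_c(v))\leq m^{s-n}\theta^{\dep(v)}
\]
critical points with $J=I$. We conclude by the Morse inequalities.
\end{proof}

\subsection{Cubes}
Let $v$ be a vertex with set of colours $I$, let $j\in I$, and let $l$ be such that $v\in\Delta_j^l$. The curve $\Gamma=M_{I\setminus\{j\}}$ meets $\Delta_j$ transversally, in vertices. The point $v$ is an endpoint of exactly one component of $\Gamma\cap\{r_j\geq l\}$. We denote by $e_j(v)$ the closure in $\Gamma$ of this component, and we call it the \emph{edge} at $v$ of \emph{colour} $j$. Its \emph{level} is $l$.

If $e_j(v)$ is compact, it is an arc which joins $v$ to another vertex $\sigma_jv\in\Delta_j^l$ with the same colours. Then $e_j(\sigma_jv)=e_j(v)$ and $\sigma_j\sigma_jv=v$. An edge is \emph{monotone} if it is compact and contains no critical point of $\ell|_\Gamma$. The edge $e_j(v)$ leaves $v$ on the side $t_j<0$. So, if the $n$ edges at $v$ are monotone,
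\begin{equation}\label{index}
\ind(v)=\#\{j\in I:\ \ell(\sigma_jv)>\ell(v)\}.
\end{equation}

\begin{defn}
A vertex $v$ is \emph{regular} if its $n$ edges are monotone and if, for any two colours $a\neq b$ of $v$, the following conditions hold.
\begin{enumerate}[(i)]
\item The vertices $\sigma_a\sigma_bv$ and $\sigma_b\sigma_av$ are defined and equal.
\item The cyclic sequence $\ell(v),\ \ell(\sigma_av),\ \ell(\sigma_a\sigma_bv),\ \ell(\sigma_bv)$ has a single local minimum.
\end{enumerate}
A vertex $v$ is \emph{good} if all the vertices $\sigma_{j_k}\cdots\sigma_{j_1}v$ with $0\leq k\leq n$ are defined and regular. Otherwise it is \emph{bad}.
\end{defn}

These properties depend only on $\ell$ and on the $n$ polynomials $p_j$, $j\in I$. Unlike the depth, they do not change when other polynomials are removed from the family.

\begin{lemma}\label{binomial}
The proportion of good vertices which have index $i$ is $\binom ni2^{-n}$.
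\end{lemma}
\begin{proof}
Let $v$ be good, with set of colours $I$. By (i), the vertex $v_A=(\prod_{j\in A}\sigma_j)v$ is well defined for each $A\subset I$, and $\sigma_jv_A=v_{A\triangle\{j\}}$. The vertices $v_A$ are regular and form an orbit of $(\Z/2)^I$, so they are all good. It suffices to prove the statement for each orbit.

View the subsets of $I$ as the corners of an $n$-cube and set $f(A)=\ell(v_A)$. Adjacent corners have different values. By (ii), $f$ has a single local minimum on each $2$-face.

We claim that $f$ has a single local minimum on every face. Fix a face. We show by induction on $f(A)$ that all the maximal descending paths in this face which start at $A$ have the same end. Suppose that two of them begin with distinct steps, to $A_1$ and to $A_2$. In the square containing $A$, $A_1$ and $A_2$, one can descend from both $A_1$ and $A_2$ to the unique local minimum. The induction hypothesis for $A_1$ and $A_2$ then shows that the two paths have the same end. Adjacent corners therefore lead to the same local minimum, and the claim follows since the face is connected.

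By \eqref{index}, a corner $A$ is the local minimum of exactly $\binom{\ind(v_A)}{k}$ faces of dimension $k$. Counting the faces of the cube by dimension gives
\[
\sum_{A\subset I}(1+t)^{\ind(v_A)}=(2+t)^n.
\]
So exactly $\binom ni$ corners have index $i$. Finally, $A\mapsto v_A$ is injective, because the stabilizer of $v$ acts freely on the corners and fixes the unique local minimum of $f$.
\end{proof}

Theorem \ref{main} rests on the following proposition, which is proved in Section \ref{secprop}.

\begin{prop}\label{cubes}
Let $\delta=\frac{1}{3(n^2+3n+1)}$. Let $(p_1,\dots,p_s)$ be generic, and let $\ell$ have finitely many critical points on each $M_J$. Then the number of bad vertices of depth $0$ is $O(s^{n-\delta})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\ell$ as in Lemma \ref{morse}. By Lemma \ref{binomial} and \eqref{bezout}, the good vertices contribute at most $\binom ni2^{-n}\beta(m,s)$ to the bound of Lemma \ref{morse}.

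To treat the bad vertices, form a random subfamily by keeping each $p_j$ independently with probability $1-\theta=2/m$. A vertex $v$ becomes a vertex of depth $0$ of the subfamily with probability $(2/m)^n\theta^{\dep(v)}$. Applying Proposition \ref{cubes} to the subfamily and taking expectations, we get
\[
\sum_{v\ \mathrm{bad}}\theta^{\dep(v)}=O(s^{n-\delta}).
\]
The bad vertices thus contribute $O(m^ss^{n-\delta})=O(s^{-\delta})\beta(m,s)$.
\end{proof}

\section{Proof of Proposition \ref{cubes}}\label{secprop}
We first consider the vertices whose neighbouring edges do not interact with the rest of the family, and we show that almost all of them are regular. We then reduce to this case by a second random sampling.

Let $v$ have set of colours $I$. The \emph{load} of an edge $e_j(v)$ is the number of indices $c\notin I$ such that, at some point $x\in e_j(v)$, the polynomial $p_c(x,\cdot)$ does not have $m$ distinct real roots. The load bounds the depth of the endpoints. An edge is \emph{$Q$-tame} if it is monotone and its load is at most $Q$. A vertex $v$ is \emph{$Q$-clean} if, for $0\leq k\leq2$, all the vertices $\sigma_{j_k}\cdots\sigma_{j_1}v$ are defined and all their edges are $Q$-tame.

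The input from incidence geometry is the following.

\begin{thm}[{Sharir--Zahl \cite[Theorem 1.1]{sz}}]\label{sharirzahl}
Any $s$ algebraic curves of degree at most $d$ in $\R^2$, no two of which have a common component, can be cut into $O_d(s^{3/2}\log^{O_d(1)}s)$ Jordan arcs, any two of which meet in at most one point.
\end{thm}

Here the arcs are open, and each curve is the union of its arcs and of finitely many points. We use the theorem in the following form.

\begin{lemma}\label{cut}
Let $|J|=n-2$ and, for $c\notin J$, set $\Gamma_c=M_{J\cup\{c\}}$. There are finite sets $F_c\subset\Gamma_c$, with $\sum_c|F_c|=O(s^{5/3})$, such that for $c\neq c'$ an arc of $\Gamma_c\setminus F_c$ and an arc of $\Gamma_{c'}\setminus F_{c'}$ have at most one common point.
\end{lemma}
\begin{proof}
Embed $X$ in a projective space by $|D|$. The discriminants of the $p_j$, $j\in J\cup\{c\}$, cut out a projective curve $C_c\supset\Gamma_c$ of degree $O(1)$. By genericity, these curves meet pairwise in finite sets. Let $\varphi$ be a general real linear projection to $\P^2$. It is defined on the union of the $C_c$, birational on this union, and injective on the set of their intersection points. Choose a general real line at infinity and apply Theorem \ref{sharirzahl} to the real affine parts of the curves $\varphi(C_c)$.

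Let $F_c$ consist of the points of $\Gamma_c$ which are sent to infinity, to a singular point of $\varphi(C_c)$, or to an endpoint of one of the arcs of $\varphi(C_c)$. The fibres of $\varphi|_{C_c}$ have $O(1)$ points, which gives the bound on $\sum_c|F_c|$. An arc of $\Gamma_c\setminus F_c$ is sent into a single Jordan arc, and the lemma follows.
\end{proof}

\begin{lemma}\label{squares}
The number of $0$-clean vertices which are not regular is $O(s^{n-1/3})$.
\end{lemma}
\begin{proof}
Fix $J$ with $|J|=n-2$ and two levels $l,l'$. There are $O(s^{n-2})$ such choices. Consider the triples $(v,a,b)$ where $v$ is a $0$-clean vertex with set of colours $J\cup\{a,b\}$ which lies on $\Delta_a^l\cap\Delta_b^{l'}$. It suffices to show that (i) or (ii) fails for only $O(s^{5/3})$ of these triples.

\smallskip
\emph{Step 1: chords and pieces.} For $a\notin J$, the set
\[
N_a=M_J\cap\big(\{r_a\geq l\}\cup\Delta_a^l\big)
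\]
is a smooth semi-algebraic surface, possibly not compact, with boundary $M_J\cap\Delta_a^l$. A \emph{chord} of $N_a$ is a $0$-tame edge of colour $a$ and level $l$ which lies on $M_J\cap\Delta_c^{l'}$ for some $c\notin J\cup\{a\}$. It is a compact arc of $N_a$ which meets $\partial N_a$ exactly at its endpoints, transversally.

The chords of $N_a$ are pairwise disjoint. For the same $c$ this is clear. For different $c$, it holds because a chord on $\Delta_c$ has load $0$ and therefore avoids $\Delta_{c'}$. Cut $N_a$ along all its chords. We obtain connected surfaces with corners, the \emph{pieces}. Let $k_P$ be the number of sides of a piece $P$ which come from chords, so that $P$ has $2k_P$ corners. We call $P$ a \emph{digon} if it is a compact disc with $k_P=1$. We call it a \emph{square} if it is a compact disc with $k_P=2$ which contains no critical point of $\ell|_{M_J}$.

\smallskip
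\emph{Step 2: squares give (i) and (ii).} Let $(v,a,b)$ be one of our triples. The edges $e_a(v)$ and $e_a(\sigma_bv)$ are chords of $N_a$, and $e_b(v)$ is an arc of $\partial N_a$. No chord ends in the interior of $e_b(v)$. Indeed, this edge avoids $\Delta_c$ for $c\notin J\cup\{a,b\}$, and its interior avoids $\Delta_b^{l'}$ because $r_b\geq l'$ there. Hence $e_b(v)$ is a side of a piece $P$, which has a corner at $v$.

Since $v$ is $0$-clean, the same argument shows that $e_b(\sigma_av)$ is a side of a piece. This piece is again $P$, because $e_b(v)$ and $e_b(\sigma_av)$ leave the chord $e_a(v)$ on the same side, the one where $r_b\geq l'$.

Suppose that $P$ is a square. Its sides are then $e_b(\sigma_av)$, $e_a(v)$, $e_b(v)$ and $e_a(\sigma_bv)$, in this order. Its fourth corner is both $\sigma_b\sigma_av$ and $\sigma_a\sigma_bv$, which proves (i). Near each corner, $P$ is a quadrant bounded by two transverse curves, and $\ell$ has no critical point on $P$ or on its sides. So the number of components of $P\cap\{\ell\leq t\}$ changes only at the corners from which both sides ascend, and a new component appears at each of those. As $P$ is connected, there is exactly one such corner. This proves (ii).

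\smallskip
\emph{Step 3: the other pieces are controlled by the digons.} Let $d_a$ be the number of digons of $N_a$. Cutting along a chord increases the Euler characteristic by one, so
\[
\sum_P\Big(\frac{k_P}{2}-\chi(P)\Big)=-\chi(N_a)=O(1).
\]
The pieces with $k_P=0$ are components of $N_a$ and contribute $O(1)$. The other pieces have nonempty boundary, so $\chi(P)\leq1$. Their contribution is $-\frac12$ if $(\chi(P),k_P)=(1,1)$, it is $0$ if $(\chi(P),k_P)=(1,2)$, and it is at least $k_P/6$ in all the other cases.

The chords are compact, so the number of noncompact pieces is at most the number of ends of $N_a$, which is $O(1)$. Also, only $O(1)$ pieces contain a critical point of $\ell|_{M_J}$. It follows that
\[
\sum_{P\ \text{not a square}}k_P=O(1+d_a).
\]
By Step 2, the number of triples for which (i) or (ii) fails is $O(s+\sum_ad_a)$.

\smallskip
\emph{Step 4: digons are rare.} The two sides of a digon of $N_a$ are an arc of $\Gamma_a$ and a chord lying on some $\Gamma_c$, and they have two common points. By Lemma \ref{cut}, the first side contains a point of $F_a$ or the second contains a point of $F_c$.

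A point of $F_a$ lies on the first side of at most two digons of $N_a$. A point of $F_c$ lies on at most one chord contained in $\Gamma_c$, even when $a$ varies, because an edge of load $0$ is disjoint from the edges of other colours on the same curve. Such a chord borders at most two digons. Therefore $\sum_ad_a\leq4\sum_c|F_c|=O(s^{5/3})$.
\end{proof}

\begin{lemma}\label{sampling}
For $Q\geq2$, the number of $Q$-clean vertices which are not regular is $O(Q^ns^{n-1/3})$.
\end{lemma}
\begin{proof}
Keep each $p_j$ independently with probability $1/Q$. Let $v$ be $Q$-clean. Only $O(Q)$ indices contribute to the loads of the edges in the definition of cleanness. If these indices are discarded and the $n$ colours of $v$ are kept, then $v$ is a $0$-clean vertex of the subfamily. This has probability at least $Q^{-n}(1-1/Q)^{O(Q)}$, which is at least a positive constant times $Q^{-n}$. Apply Lemma \ref{squares} to the subfamily and take expectations.
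\end{proof}

It remains to see that the edges at a vertex of small depth are usually tame.

\begin{lemma}\label{tame}
Let $K\geq1$ and $K'\geq2K$. The number of pairs $(v,j)$ such that $\dep(v)\leq K$ and $e_j(v)$ is not $K'$-tame is $O(Ks^{n-1}+Ks^n/K')$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a component of a curve $M_J$ with $|J|=n-1$, together with an orientation. There are $O(s^{n-1})$ such oriented curves. Let $\mathcal E$ be the set of edges $e_j(v)\subset\Gamma$ with $\dep(v)\leq K$ which leave their origin $v$ in the positive direction.

We claim that a point $x\in\Gamma$ lies on at most $m(K+1)$ edges of $\mathcal E$. Among the edges of $\mathcal E$ through $x$, take the one whose origin $v$ is the last before $x$. All these edges contain $v$. Their colours are therefore either the colour of $v$ outside $J$, or one of the at most $K$ indices counted by $\dep(v)$. For each colour and each level, at most one edge of $\Gamma$ contains $v$. This proves the claim.

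The noncompact edges of $\mathcal E$ all run to the positive end of $\Gamma$, so they have a common point. The function $\ell|_\Gamma$ has $O(1)$ critical points. By the claim, only $O(K)$ edges of $\mathcal E$ are not monotone.

If an index $c$ contributes to the load of $e_j(v)$ but not to $\dep(v)$, then $e_j(v)$ meets $\Delta_c$, in a vertex. An edge of $\mathcal E$ with load larger than $K'$ thus contains at least $K'-K\geq K'/2$ vertices. There are $O(s)$ vertices on $\Gamma$, so by the claim there are $O(Ks/K')$ such edges. Summing over $\Gamma$ gives the lemma.
\end{proof}

We can now prove Proposition \ref{cubes}. Set $K=s^\delta$. We may assume $K\geq2$. Say that a vertex $v$ of depth $0$ is \emph{exceptional} if there are $k\leq n+3$ and colours $j_1,\dots,j_k$ such that, in the path
\[
v_0=v,\quad v_1=\sigma_{j_1}v_0,\quad\dots,\quad v_{k-1}=\sigma_{j_{k-1}}v_{k-2},
\]
the edge $e_{j_h}(v_{h-1})$ is $K^h$-tame for all $h<k$, while $e_{j_k}(v_{k-1})$ is not $K^k$-tame. In this case $\dep(v_{k-1})\leq K^{k-1}$, and $v$ can be recovered from $v_{k-1}$ in $O(1)$ ways. By Lemma \ref{tame}, the number of exceptional vertices is $O(K^{n+2}s^{n-1}+s^n/K)$.

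Let $v$ be a bad vertex of depth $0$ which is not exceptional, and set $Q=K^{n+3}$. All the paths of at most $n+3$ edges starting at $v$ are defined and consist of $Q$-tame edges. So all the vertices within $n$ steps of $v$ are $Q$-clean, and one of them is not regular. Again $v$ can be recovered from this vertex in $O(1)$ ways. By Lemma \ref{sampling}, the total number of bad vertices of depth $0$ is
\[
O\big(K^{n+2}s^{n-1}+s^n/K+K^{n(n+3)}s^{n-1/3}\big)=O(s^{n-\delta}),
\]
by the choice of $\delta$. \qed

\section{Proof of Theorem \ref{tori}}\label{sectori}
We will concentrate the real ramification of each covering near one hyperplane of a generic arrangement. To use the whole volume of $D$, we first need many real charts.

\begin{lemma}\label{zeros}
For every $\varepsilon>0$ there exist $q\geq1$ and real sections $u_1,\dots,u_n$ of $L^q$ with at least $(1-\varepsilon)q^nD^n$ nondegenerate real common zeros.
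\end{lemma}
\begin{proof}
Since $X(\R)\neq\emptyset$, Bertini's theorem gives real sections $h_1,\dots,h_{n-1}$ of $L$ which cut out transversally a smooth connected curve $Y$ with a real point. Let $g$ be its genus. Take $q$ so large that $H^0(X,L^q)\to H^0(Y,L^q)$ is onto and $2g\leq\min(\varepsilon,1)\, qD^n$. Choose a set $A$ of $qD^n-2g$ real points of $Y$, and a real section $x_0$ of $L$ which does not vanish on $A$.

The bundle $L^q|_Y(-A)$ has degree $2g$, so it is globally generated. Hence there is a real section $u_n$ of $L^q$ whose restriction to $Y$ has a simple zero at each point of $A$. For $i<n$ and small $\eta>0$, set $u_i=\prod_{l=1}^q(h_i-l\eta x_0)$. By the implicit function theorem, $u_1,\dots,u_n$ have $q^{n-1}$ nondegenerate real common zeros near each point of $A$.
\end{proof}

Apply the lemma with $\varepsilon/2$, and let $\nu$ be the number of zeros obtained. Trivialize $L$ near these zeros by a real global section. Then $u=(u_1,\dots,u_n)$ maps $\nu$ disjoint open subsets of $M$ diffeomorphically onto a ball $B\subset\R^n$.

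Write $m=q\mu+\rho$ with $0\leq\rho<q$, where $m$ is large. Harnack \cite{harnack} constructed a smooth real plane curve of degree $\mu$ with $\gamma+1$ components, where $\gamma=(\mu-1)(\mu-2)/2$, one of which meets a line in $\mu$ distinct real points. Send this line to infinity. In suitable affine coordinates we get a real polynomial $F(t,w)$ whose zero set has $\gamma$ smooth compact ovals in $\R^2$, and whose leading form is $\prod_{k=1}^\mu(w-c_kt)$ with distinct real $c_k$. Set
\[
F_\eta(t,w)=\eta^\mu F(t/\eta,w/\eta).
\]
As $\eta\to0$, the ovals of $F_\eta$ shrink to the origin and $F_\eta$ tends to its leading form.

Choose affine functions $\lambda_1,\dots,\lambda_s$ on $\R^n$ whose zero sets are hyperplanes in general position, with all their $\binom sn$ vertices in $B$. After scaling them, we may assume $|c_k\lambda_j|<1$ on $B$ for all $k$ and $j$. Let $T$ be the monic polynomial of degree $q$ with $T(2\cos\alpha)=2\cos q\alpha$. It takes each value of $(-2,2)$ at $q$ distinct points of $(-2,2)$. Define
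\[
p_j(x,y_j)=F_\eta\big(\lambda_j(u(x)),T(y_j)\big)\prod_{l=1}^\rho(y_j-2-l).
\]
After homogenizing with the trivializing section, these are equations of the form required in Definition \ref{defsep}.

Consider the vertex of the hyperplane arrangement given by a set $I$ of $n$ indices. Take a small box around it in the coordinates $\lambda_j$, $j\in I$, and one of the $\nu$ lifts $W\subset M$ of this box. Let $\eta$ be small. For $j\notin I$, the polynomial $p_j(x,\cdot)$ has $m$ simple real roots for all $x\in W$. For $j\in I$, the equation $p_j=0$ involves only the coordinates $(\lambda_j,y_j)$, and it defines a plane curve with at least $q\gamma$ smooth ovals near $\lambda_j=0$. Over $W$, the real zero set of $(p_1,\dots,p_s)$ therefore has at least $(q\gamma)^nm^{s-n}$ components which are products of $n$ ovals, and the equations are transverse along them.

These components persist under small perturbations of the equations. By Bertini's theorem, a general perturbation defines a separated complete intersection $Z$. We obtain
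\[
\frac{\mathcal N_{(S^1)^n}(Z(\R))}{\beta(m,s)}\geq
\frac{\nu\binom sn(q\gamma)^nm^{s-n}}{\binom snm^s(m-1)^nD^n}\geq
\Big(1-\frac\varepsilon2\Big)\Big(\frac{q^2\gamma}{m^2}\Big)^n.
\]
The right-hand side does not depend on $s$, and it tends to $(1-\varepsilon/2)2^{-n}$ as $m\to\infty$. \qed

\section{Further comments and related results}\label{seccomments}

\subsection{Some questions}
Separated complete intersections in $\P^{n+s}$ have the same Hodge numbers as arbitrary smooth intersections of $s$ hypersurfaces of degree $m$. Does Theorem \ref{main} hold for all of these? Our proof relies on the decomposition of the branch locus into $s$ hypersurfaces of bounded degree, which a general complete intersection does not have.

Can the constant $C$ in Theorem \ref{main} be chosen independent of $m$? This would allow one to exchange the limits in Corollary \ref{limit}, and so to let the degree grow first, as in \cite{ancona}. For fixed $m$, Theorems \ref{main} and \ref{tori} leave a gap, which closes only as $m\to\infty$. It would be interesting to find the exact asymptotics of $B_i(2,s)$, which for $X=\P^n$ concerns intersections of quadrics.

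\subsection{Some comments on the method}
The proof bounds the number of critical points of each index of a Morse function. Theorem \ref{main} therefore holds with coefficients in any field. The topology of the complex locus plays no role in the upper bound, and Hodge numbers appear only when the result is compared with Lemma \ref{complex}. On the other hand, the proof uses that the branch loci are algebraic of bounded degree. Indeed, a subquadratic bound as in Theorem \ref{sharirzahl} is false for topological arcs which meet pairwise at most three times \cite{tt}. The theorem of Sharir and Zahl builds on the polynomial method of Ellenberg, Solymosi and Zahl \cite{esz}.

Several other ingredients come from discrete geometry. The regime of many polynomials of bounded degree is the one in which Basu, Pollack and Roy \cite{bpr} found the sharp bound for the total number of components of all sign conditions. Subquadratic bounds for digon-type vertices on the boundary of a union of plane regions go back to \cite{aehs}. The random sampling used in the proofs of Theorem \ref{main} and Lemma \ref{sampling} is the technique of Clarkson and Shor \cite{cs}. The proof of Lemma \ref{binomial} combines Newman's lemma \cite{newman} with the usual count of faces by their sinks, as in \cite{kalai}.

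The construction in Section \ref{sectori} is the easier half of the paper. It is close in spirit to the patchworking of complete intersections, by which Bertrand \cite{bertrand} obtained asymptotically maximal families in toric varieties.

\end{document}
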